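\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{disc}[thm]{Discussion}
\newcommand{\inc}{\subseteq}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ct}{^{\mathrm{cont}}}
\newcommand{\ax}{^{\mathrm{ax}}}
\newcommand{\AX}{^{\mathrm{AX}}}
\newcommand{\ncl}{^{\natural}}
\newcommand{\spi}[2]{{#1}^{-#2\,\mathrm{sp}}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Jac}{Jac}

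\title{Natural closure, axes closure, and localization in Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Epstein and Hochster proved that in an excellent ring, an ideal with no embedded primes is axes closed if and only if it is naturally closed. We extend their theorem to every ideal of every Noetherian ring. An ideal $I$ is axes closed if and only if it contains each $u$ such that $u^n\in (I:u)I^n$ for some $n\geq 1$, and also if and only if it has a primary decomposition into naturally closed ideals. It follows that axes closure commutes with localization, which answers a question of Epstein and Hochster. It also commutes with flat base change when the fibers are geometrically reduced. If $\dim R/I=d$, membership in the axes closure is witnessed by $d+1$ equations of integral dependence, and this number is optimal. We extend the characterization to submodules. Over $\C$, we identify axes closure with a pointwise version of continuous closure, and we show that the two closures agree on all powers of principal ideals and of ideals of linear type.
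\end{abstract}
\subjclass[2020]{Primary 13B22, 13F45; Secondary 13A18, 46E25}
\keywords{axes closure, natural closure, continuous closure, localization, seminormal ring}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Brenner \cite{Br} attached two closures to an ideal $I$ of an affine $\C$-algebra $R$. The \emph{continuous closure} $I\ct$ consists of the elements of $R$ that are linear combinations of generators of $I$ with coefficients continuous in the Euclidean topology. The \emph{axes closure} $I\ax$ is defined by restricting to curves that look like unions of coordinate axes. Epstein and Hochster \cite{EH} extended axes closure to Noetherian rings, and compared both closures with the \emph{natural closure}
\[
I\ncl=I+I_{>1},\qquad I_{>1}=\{u\in R: u^n\in I^{n+1}\text{ for some }n\geq1\}.
\]
Over $\C$ one has $I\ncl\inc I\ct\inc I\ax$. Their main theorem \cite[Theorem 7.8]{EH} says that a naturally closed primary ideal of an excellent ring is axes closed. So for an ideal without embedded primes the three notions of closedness coincide, and when $\dim R/I=0$ so do the three closures.

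We shall remove the hypothesis on the ring and the hypothesis on the ideal. For any proper ideal $I$ of any Noetherian ring $R$, we prove that the following are equivalent:
\begin{enumerate}
\item $I$ is axes closed.
\item $I$ contains every $u\in R$ such that $u^n\in (I:u)I^n$ for some $n\geq 1$.
\item $I$ has a primary decomposition whose components are naturally closed.
\end{enumerate}
See Theorem~\ref{thm:main}. Condition (2) is the definition of a naturally closed ideal with one factor of $I$ enlarged to $I:u$. When $I$ has no embedded primes, the conditions just say that $I=I\ncl$ (Corollary~\ref{cor:unmixed}).

We also obtain two descriptions of the closure itself. For all large $N$,
\[
I\ax=\bigcap_{P\in\Ass(R/I\ax)}\bigl((I+P^N)\ncl R_P\cap R\bigr).
\]
If $\dim R/I=d$, then $f\in I\ax$ if and only if there are $c_1,\dotsc,c_d\in R$, $g_1,\dotsc,g_{d+1}\in I$ and $n\geq1$ such that, with $c_{d+1}=1$,
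\[
(c_if-g_i)^n\ \text{ is integral over }\ (I,c_1,\dotsc,c_{i-1})\,I^n\qquad(1\leq i\leq d+1).
\]
For $d=0$ this is the equality $I\ax=I\ncl$, and for no $d$ can the number of equations be lowered. See Theorems~\ref{thm:decomp} and~\ref{thm:equations} and Example~\ref{ex:sharp}.

These results settle two questions left open in \cite{EH}. First, axes closure commutes with localization in every Noetherian ring (Theorem~\ref{thm:loc}). For excellent rings, Epstein and Hochster had shown that an axes closed ideal is a possibly infinite intersection of naturally closed primary ideals, and that the localization problem amounts to making this intersection finite \cite[Theorems 7.9 and 7.13]{EH}. Second, continuous closure and axes closure agree for all principal ideals, including those generated by zerodivisors (Corollary~\ref{cor:linear}).

Koll\'ar \cite{Kol} gave an algebraic construction of continuous closure and proved, in characteristic $0$, that it commutes with flat maps having seminormal fibers. This does not decide the questions about axes closure, since the two closures differ \cite[Example 9.2]{EH}. Fefferman and Koll\'ar \cite{FK} studied a pointwise test for continuous solvability that was suggested by axes closure. We show that over $\C$ this test computes axes closure exactly. We do not obtain an analogue of condition (2) for continuous closure in the presence of embedded primes. The most natural candidate is the mixed natural closure of \cite{EH}, which works for monomial ideals, and we show that it fails in $\C[x,y,z]$.

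Our main tool is the special part of the integral closure \cite{Ep,EH}. We prove that $f\in I\ax$ precisely when, at every prime, $f$ is the sum of an element of $I$ and an element of the special part. That this condition is sufficient follows from a lemma going back to Brenner, which Brenner and Steinbuch \cite{BS} applied in the same way to the special part of tight closure. For necessity we must construct one-dimensional seminormal rings. In \cite{EH} this is done by cutting down to dimension one, and that step uses excellence. We enlarge the residue field instead, until the relevant valuations can be glued. We also note that the equivalence of (2) and (3) resembles a theorem of Cimpri\v c \cite{Ci} and Aryapoor \cite{Ar}: a submodule $M$ of a finitely generated module $F$ is an intersection of prime submodules if and only if $u\in(M:u)F$ implies $u\in M$.

The paper is arranged as follows. In \S\ref{sec:special} we collect what we need about special integral closure. In \S\ref{sec:glue} we prove the local test for axes closure and remove the excellence hypothesis. \S\ref{sec:main} contains the results on arbitrary ideals, and \S\ref{sec:base} treats localization and base change. Submodules are considered in \S\ref{sec:modules} and continuous closure in \S\ref{sec:cont}. The examples of \S\ref{sec:examples} rule out several strengthenings of our results. In \S\ref{sec:weak} we show that weakly normal test rings define the same closure as seminormal ones.

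We end with some conventions. The rings $R$ and $S$ are always commutative and Noetherian, $I^-$ is the integral closure of $I$, and $\kappa(P)=R_P/PR_P$. We write $\fa\cap R$ for the contraction of an ideal $\fa$ to $R$. Numbered references to \cite{EH} follow the version dated July 2, 2015.

\begin{defn}
A \emph{test ring} is a complete Noetherian local seminormal ring of dimension one. We have $f\in I\ax$ if $f\in IA$ for every homomorphism from $R$ to a test ring $A$.
\end{defn}

Axes closure and natural closure are persistent closure operations, so intersections and contractions of closed ideals are closed. Natural closure commutes with localization \cite[Proposition 5.11]{EH}, and $I\ax\inc I^-$ \cite[Proposition 4.6]{EH}.

\section{Special integral closure and valuations}\label{sec:special}

For ideals $I,J$ of $R$, the \emph{$J$-special integral closure} of $I$ \cite[\S5]{EH} is
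\[
\spi IJ=\{u\in R: u^k\in(JI^k)^-\text{ for some }k\geq1\}.
\]
Thus $\spi IR=I^-$, and $\spi II=I_{>1}$ by \cite[Theorem 5.4]{EH}. The formation of $\spi IJ$ commutes with localization, because integral closure does. We need a form of \cite[Theorem 5.1]{EH} that keeps track of residue fields and of the powers of $I$.

\begin{defn}
A \emph{valuation} of $R$ is a homomorphism to a discrete valuation ring $(V,\n)$. Its \emph{center} is $P=\n\cap R$, and $v$ denotes the order in $V$ of an element or ideal of $R$. The valuation is \emph{admissible} if its kernel is a minimal prime of $R$ and $V/\n$ is a finitely generated field extension of $\kappa(P)$.
\end{defn}

\begin{disc}
A nonzero ideal $\fa$ of a Noetherian domain $D$ has finitely many Rees valuation rings $V$, and $(\fa^k)^-=D\cap\bigcap_V\fa^kV$ for all $k$. Each $V$ is a localization of the normalization of a ring $D[\fa/a]$ \cite[Theorem 10.2.2]{HS}. The normalization of a Noetherian domain induces finite extensions of residue fields \cite[(33.10)]{Na}, so Rees valuations are admissible.

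We define a finite set $\cV(I,J)$ of admissible valuations of $R$. For each minimal prime $\p$ not containing $IJ$, it includes the Rees valuations of $IJ(R/\p)$. For each minimal prime $\p$ containing $IJ$, it includes the \emph{degenerate} valuation $R\to\kappa(\p)\inc\kappa(\p)[\![z]\!]$, whose kernel and center are both $\p$.
\end{disc}

\begin{lemma}\label{lem:val}
For $u\in R$ and $m\geq1$ the following are equivalent.
\begin{enumerate}
\item $u\in\spi{(I^m)}J$.
\item For every valuation $(V,\n)$ of $R$ we have $u\in I^mV$, and $u\in\n I^mV$ if $JV\neq V$.
\item The condition in (2) holds for every $V\in\cV(I,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) holds then $kv(u)\geq v(J)+kv(I^m)$ for some $k$, which gives (2). Clearly (2) implies (3).

Assume (3), and choose $k\geq1$ with $k\geq v(J)$ for all nondegenerate $V\in\cV(I,J)$. It suffices to show that $u^k\in(JI^{mk})^-$ modulo each minimal prime $\p$. If $IJ\inc\p$, the degenerate valuation shows that $u\in\p$. Otherwise we work in $D=R/\p$. Each Rees valuation of $IJ$ satisfies $kv(u)\geq v(J)+mkv(I)$, and therefore $J^{mk-1}u^k\inc((IJ)^{mk})^-$. In any discrete valuation ring between $D$ and its fraction field we may cancel the nonzero principal ideal generated by $J^{mk-1}$. Hence $u^k\in(JI^{mk})^-$.
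\end{proof}

By (2), $\spi IJ$ is an ideal, and $\spi IJ\inc\spi I{J'}$ whenever $J\inc\Rad(J')$. In particular,
\begin{equation}\label{eq:min}
\spi IJR_P=\spi IPR_P\qquad\text{if $P$ is a minimal prime of $J$.}
\end{equation}

\begin{lemma}\label{lem:nobar}
If $u\in\spi IJ$ and $Ju\inc I$, then $u^n\in JI^n$ for some $n\geq1$.
\end{lemma}

\begin{proof}
Let $C=R[It]$ and $B=C[ut]$, both inside $R[t]$. Take an equation of integral dependence of degree $l$ for $u^k$ over $JI^k$, and multiply it by $t^e$, where $e=kl$. It shows that $(ut)^e\in JB$, and that $B$ is spanned over $C$ by the $(ut)^i$ with $i<e$. Since $Jut\inc C$, we get $J^eB\inc C$. Thus $(ut)^{e(e+1)}\in J^{e+1}B\inc JC$. Now take components of degree $n=e(e+1)$.
\end{proof}

\section{Glueing valuations and a local test for axes closure}\label{sec:glue}

\begin{disc}\label{disc:glue}
Let $(W_j,\n_j)$, $1\leq j\leq m$, be complete discrete valuation rings whose residue fields $E_j$ are given as finite extensions of a field $k$. Their \emph{glueing over $k$} is the inverse image $A\inc\prod_jW_j$ of the diagonal copy of $k$ in $\prod_jE_j$. We call the $W_j$ the \emph{branches} of $A$. The maximal ideal of $A$ is $\m_A=\prod_j\n_j$, and $A$ is complete because $\m_A^n=\prod_j\n_j^n$. By \cite[Theorem 3.3]{EH}, $A$ is a test ring, and every test ring arises in this way.

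Let $I$ be an ideal of $A$ and $u\in A$. Since $\m_A=\prod_j\n_j$,
\begin{equation}\label{eq:branch}
\text{if $u\in\n_jIW_j$ for all $j$, then $u\in\m_AI\inc I$.}
\end{equation}
Compare \cite[Corollary 3.4]{Br}, \cite[Lemma 5.7]{EH} and \cite[Lemma 1]{BS}.
\end{disc}

The residue field of an admissible valuation is usually transcendental over that of its center, so such valuations cannot be glued directly. The next lemma overcomes this.

\begin{lemma}\label{lem:field}
Let $L/K$ be a finitely generated field extension, let $k=K(Y_1,Y_2,\dotsc)$ with the $Y_j$ indeterminates, and let $0\neq b\in k\otimes_KL$. Then there are a purely transcendental extension $E$ of $L$ and a $K$-embedding $k\to E$ such that $[E:k]$ is finite and $b$ has nonzero image in $E$.
\end{lemma}

\begin{proof}
Choose $a$ with $b\in K(Y_1,\dotsc,Y_a)\otimes_KL$, and let $t_1,\dotsc,t_e$ be a transcendence basis of $L/K$. Put $E=L(Y_j: j\leq a\text{ or }j>a+e)$. Embed $k$ in $E$ by sending $Y_{a+i}$ to $t_i$ for $1\leq i\leq e$ and fixing the other variables. Then $E$ is finite over $k$. The ring $K(Y_1,\dotsc,Y_a)\otimes_KL$ is a localization of $L[Y_1,\dotsc,Y_a]$, and so it injects into $E$.
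\end{proof}

\begin{keylem}\label{keylem}
Let $(R,\m,K)$ be local, $I=(f_1,\dotsc,f_r)$, and $f\in I^-$. Let $(V_i,\n_i)$, $1\leq i\leq s$, be admissible valuations centered on $\m$. Suppose that no $g\in I$ satisfies $f-g\in\n_iIV_i$ for all $i$. Then there is a map from $R$ to a test ring $A$ with at most $r+1$ branches such that $f\notin IA$ and nonzerodivisors of $R$ map to nonzerodivisors of $A$.
\end{keylem}

\begin{proof}
If $IV_i=0$, then $f-g$ maps to $0$ in $V_i$ for all $g\in I$, and we may discard $V_i$. For the remaining $i$, choose a generator $\pi_i$ of $IV_i$ and put $L_i=V_i/\n_i$. Taking the residues of the elements $a/\pi_i$ defines an $R$-linear map
\[
\phi:I+fR\longrightarrow\prod_iL_i .
\]
Its image $U$ is a $K$-vector space of dimension at most $r+1$. The hypothesis says that $\phi(f)$ is not in the $K$-span of $\phi(f_1),\dotsc,\phi(f_r)$.

Let $k=K(Y_1,Y_2,\dotsc)$, so that $k\otimes_KU\inc\prod_i(k\otimes_KL_i)$. By Lemma~\ref{lem:field}, any given nonzero element of $k\otimes_KU$ has nonzero image under some composite $k\otimes_KU\to k\otimes_KL_i\to E$, with $E$ as in that lemma. These composites are $k$-linear. Choosing them one at a time, each lowering the dimension of the common kernel, we find $m\leq r+1$, indices $i_1,\dotsc,i_m$ and fields $E_j\supseteq L_{i_j}$ such that
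\[
k\otimes_KU\longrightarrow E_1\times\dots\times E_m
\]
is injective. (This selection is analogous to the Wronskian test of \cite{Kol}.)

Write $E_j=L_{i_j}(\mathbf Y_j)$ for a set of indeterminates $\mathbf Y_j$. The localization of $V_{i_j}[\mathbf Y_j]$ at the expansion of $\n_{i_j}$ is a discrete valuation ring with residue field $E_j$. Let $W_j$ be its completion, and let $A$ be the glueing of the $W_j$ over $k$. Since each $k\to E_j$ is a $K$-embedding, the image of $R$ in $\prod_jW_j$ lies in $A$. The kernel of each map $R\to W_j$ is a minimal prime, so nonzerodivisors map to nonzerodivisors.

Suppose that $f=\sum_la_lf_l$ with $a_l\in A$, and let $\alpha_l\in k$ be the residue of $a_l$. Divide by $\pi_{i_j}$ in $W_j$ and pass to $E_j$. We find that $1\otimes\phi(f)-\sum_l\alpha_l\otimes\phi(f_l)$ maps to $0$ in every $E_j$, and so it is $0$. Then $\phi(f)$ is in the $K$-span of the $\phi(f_l)$, a contradiction.
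\end{proof}

\begin{defn}
For a prime $P$ of $R$, let
\[
I^{[P]}=(I+\spi IP)R_P\cap R=\{f\in R: wf\in I+\spi IP\text{ for some }w\notin P\}.
\]
This is the unit ideal if $P\not\supseteq I$.
\end{defn}

\begin{thm}[local test for axes closure]\label{thm:local}
For every ideal $I$ of a Noetherian ring $R$,
\[
I\ax=\bigcap_{P}I^{[P]}.
\]
If $I$ has $r$ generators, then $I\ax$ can be tested using only test rings with at most $r+1$ branches, and maps that take nonzerodivisors to nonzerodivisors.
\end{thm}

\begin{proof}
Suppose that $f$ lies in every $I^{[P]}$. Let $R\to A$ be a map to a test ring, and let $P=\m_A\cap R$. Write $wf=g+u$ with $w\notin P$, $g\in I$ and $u\in\spi IP$. Each branch of $A$ is a valuation centered on $P$, so $u\in IA$ by Lemma~\ref{lem:val} and \eqref{eq:branch}. Since $w$ is a unit in $A$, we have $f\in IA$.

Now suppose that $f\notin I^{[P]}$ for some $P$. We must find a map of the restricted kind with $f\notin IA$. If $f\notin I^-$, then $f\notin IV$ for some $V\in\cV(I,R)$, and we take for $A$ the completion of $V$. If $f\in I^-$, we may replace $R$ by $R_P$, so that $f\notin I+\spi IP$. Let $V_1,\dotsc,V_s$ be the members of $\cV(I,P)$ centered on $P$. If some $g\in I$ satisfied $f-g\in\n_iIV_i$ for all $i$, then, since $f-g\in I^-$, Lemma~\ref{lem:val} would give $f-g\in\spi IP$. So there is no such $g$, and Key Lemma~\ref{keylem} applies.
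\end{proof}

We can now remove excellence from the main theorem of \cite{EH}.

\begin{cor}\label{cor:unmixed}
Let $I$ be an ideal of a Noetherian ring $R$. Then $I\ncl\inc I\ax$, and $I\ncl R_P=I\ax R_P$ for each minimal prime $P$ of $I$. If $I$ has no embedded primes, then $I=I\ncl$ if and only if $I=I\ax$. If $\dim R/I=0$, then $I\ncl=I\ax$.
\end{cor}

\begin{proof}
For $P\supseteq I$ we have $I_{>1}=\spi II\inc\spi IP$, so $I\ncl\inc I\ax$. If $P$ is minimal over $I$, then $I\ax R_P\inc I^{[P]}R_P=I\ncl R_P$ by \eqref{eq:min}. The last two assertions follow, because an ideal without embedded primes is the intersection of the contractions of its localizations at its minimal primes.
\end{proof}

Excellence can also be removed from \cite[Theorem 7.17]{EH}.

\begin{cor}
Let $R$ be a reduced Noetherian ring with seminormalization $R^{\mathrm{sn}}$. For every nonzerodivisor $x$ we have $(xR)\ax=xR^{\mathrm{sn}}\cap R$. Hence $R$ is seminormal if and only if all such ideals $xR$ are axes closed.
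\end{cor}

\begin{proof}
Let $R'$ be the normalization of $R$. Both sides lie in $(xR)^-=xR'\cap R$, so consider $h\in R'$ with $xh\in R$. We have $xh\in(xR)^{[P]}$ if and only if, for some $a\in R_P$, a power of $h-a$ is integral over $PR_P$. This says that $h-a\in\Rad(PR'_P)=\Jac(R'_P)$. By Traverso's description \cite[Proposition 3.1(1)]{EH}, $h\in R^{\mathrm{sn}}$ if and only if $h\in R_P+\Jac(R'_P)$ for all $P$.
\end{proof}

\section{Natural closure and the axes closure of an arbitrary ideal}\label{sec:main}

We begin with a strengthening of \cite[Lemma 9.1]{EH}.

\begin{lemma}\label{lem:spread}
If $u\in\spi IJ$ and $Ju\inc I\ax$, then $u\in I\ax$.
\end{lemma}

\begin{proof}
If $P\supseteq J$, then $u\in\spi IP\inc I^{[P]}$. Otherwise choose $w\in J-P$. Then $wu\in I\ax\inc I^{[P]}$, and so again $u\in I^{[P]}$. Apply Theorem~\ref{thm:local}.
\end{proof}

For a prime $P\supseteq I$ and $N\geq1$, put
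\[
Q_P(I,N)=(I+P^N)\ncl R_P\cap R.
\]
This ideal is $P$-primary and naturally closed. By Corollary~\ref{cor:unmixed} it is axes closed, and so it contains $I\ax$. Fix a positive integer $N_P$ that exceeds $v(I)$ for every nondegenerate $V\in\cV(IR_P,PR_P)$.

\begin{thm}\label{thm:decomp}
Let $I$ be an ideal of a Noetherian ring $R$. For every $n\geq1$,
\[
(I^n)\ax=\bigcap_{P\in\Ass(R/(I^n)\ax)}Q_P(I^n,\,nN_P).
\]
\end{thm}

\begin{proof}
The left side is contained in the right side. If the inclusion is strict, there is an element $f$ of the right side such that $P=(I^n)\ax:f$ is prime. Then $P$ is one of the primes in the intersection, so $f\in Q_P(I^n,N)$, where $N=nN_P$.

We claim that $f\in(I^n)^{[P]}$. To see this we work in $R_P$, where $f=g+u$ with $g\in I^n$ and
\[
u\in P^N+(I^n+P^N)_{>1}\inc P.
\]
We check condition (3) of Lemma~\ref{lem:val} for $u$. Let $V\in\cV(IR_P,PR_P)$. If $V$ is not centered on $P$, then $PV=V$. Since $Pf\inc(I^n)^-$, both $f$ and $u$ are then in $I^nV$. If $V$ is degenerate and centered on $P$, then $u$ maps to $0$. If $V$ is nondegenerate and centered on $P$, then $v(P^N)\geq N>nv(I)>0$. So $v(I^n+P^N)=nv(I)$, and it follows that $v(u)>nv(I)$. This proves the claim.

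Back in $R$, write $wf=g'+u'$ with $w\notin P$, $g'\in I^n$ and $u'\in\spi{(I^n)}P$. Then $Pu'\inc(I^n)\ax$, so $u'\in(I^n)\ax$ by Lemma~\ref{lem:spread}. Hence $w\in(I^n)\ax:f=P$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $I$ be a proper ideal of a Noetherian ring $R$. The following are equivalent.
\begin{enumerate}
\item $I$ is axes closed.
\item $I$ contains every $u\in R$ such that $u^n\in(I:u)I^n$ for some $n\geq1$.
\item $I$ has an irredundant primary decomposition whose components are naturally closed.
\item $I$ is contracted from a finite product of test rings.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:spread}, with $J=I:u$, shows that (1) implies (2). Conversely, suppose that $I\neq I\ax$. Choose $f\in I\ax$ such that $P=I:f$ is prime. By Theorem~\ref{thm:local}, $wf=g+u$ with $w\notin P$, $g\in I$ and $u\in\spi IP$. Then $I:u=I:wf=P$. So $u\notin I$, while Lemma~\ref{lem:nobar} gives $u^n\in PI^n=(I:u)I^n$ for some $n$. Thus (2) fails.

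Theorem~\ref{thm:decomp}, with $n=1$, shows that (1) implies (3), and it is clear that (4) implies (1).

To deduce (4) from (3), it suffices to treat a naturally closed $P$-primary ideal $Q$. The ideal $QR_P$ is naturally closed, hence axes closed, and so it is the intersection of the ideals $QA\cap R_P$ as $A$ runs over test rings. Since $R_P/QR_P$ has finite length, finitely many $A$ suffice. Then $Q=QR_P\cap R$ is contracted from their product.
\end{proof}

The next result extends the equality $I\ax=I\ncl$ from the case $\dim R/I=0$ to all dimensions.

\begin{thm}\label{thm:equations}
Let $I$ be a proper ideal of a Noetherian ring $R$. For elements $c_1,\dotsc,c_k$ of $R$ with $c_k=1$, put $J_i=I+(c_1,\dotsc,c_i)$ and $J_0=I$. Then
\[
\bigcap_{i=1}^k\bigl((I+\spi I{J_{i-1}}):c_i\bigr)\inc I\ax .
\]
Equality holds for a suitable choice of the $c_i$, and one can take $k\leq\dim R/I+1$.
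\end{thm}

\begin{proof}
Let $f$ be in the left side, and let $P\supseteq I$ be prime. If $i$ is least with $c_i\notin P$, then $J_{i-1}\inc P$, and so $c_if\in I+\spi IP$. Thus $f\in I\ax$ by Theorem~\ref{thm:local}.

For equality we choose the $c_i$ recursively, so that $c_iI\ax\inc I+\spi I{J_{i-1}}$. Suppose that $c_1,\dotsc,c_{i-1}$ have been chosen and that $J=J_{i-1}$ is proper. Let
\[
C=(I+\spi IJ):I\ax.
\]
Then $C$ contains $I$ and the earlier $c_j$, so $J\inc C$. For each minimal prime $P$ of $J$, Theorem~\ref{thm:local} and \eqref{eq:min} give $I\ax R_P\inc(I+\spi IJ)R_P$, so $C\not\inc P$. If $C=R$, take $c_i=1$ and stop. Otherwise choose $c_i\in C$ outside all minimal primes of $J$. Then $J_i\inc C$ is proper and strictly contains $J$.

The process stops at some $i=k$, since $R$ is Noetherian. If $d=\dim R/I$ is finite, each step before the last lowers the dimension, so $0\leq\dim R/J_{k-1}\leq d-(k-1)$.
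\end{proof}

Written out, this is the system of equations in the introduction. One may append copies of $1$ to the sequence, and replace the exponents by a common multiple. In particular, a relation $f\in I\ax$ always holds already in a subring of $R$ that is finitely generated over $\mathbb Z$.

Under a mild hypothesis, Theorem~\ref{thm:decomp} is uniform in $n$. Example~\ref{ex:powers} shows that some hypothesis is needed.

\begin{cor}\label{cor:powers}
Let $R$ be a Nagata ring, for example an excellent ring, and let $I$ be an ideal. There are a finite set $\Sigma$ of primes containing $I$ and an integer $N$ such that
\[
(I^n)\ax=\bigcap_{P\in\Sigma}Q_P(I^n,nN)\qquad\text{for all }n\geq1.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:decomp} it suffices to show that $\bigcup_n\Ass(R/(I^n)\ax)$ is finite. For a minimal prime $\p$ and $D=R/\p$, the module $\bigoplus_n(I^nD)^-t^n$ is finite over $D[It]$, because $R$ is Nagata. Let $\mathfrak N$ be the nilradical of $R$, which lies in every axes closed ideal. The $R[It]$-module $\bigoplus_n\bigl((I^n)\ax/\mathfrak N\bigr)t^n$ embeds in the direct sum of these modules, so it is finitely generated. So is its quotient $\bigoplus_n(I^n)\ax/(I^{n+1})\ax$, which therefore has only finitely many associated primes over $R$. Each $R/(I^n)\ax$ is filtered by graded pieces of this quotient.
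\end{proof}

\section{Localization and flat base change}\label{sec:base}

\begin{thm}\label{thm:loc}
Let $R$ be a Noetherian ring, $I$ an ideal and $W$ a multiplicative system. Then $(IW^{-1}R)\ax=I\ax W^{-1}R$.
\end{thm}

\begin{proof}
By persistence, $I\ax W^{-1}R$ lies between $IW^{-1}R$ and its axes closure. So it suffices to show that it is axes closed. By Theorem~\ref{thm:main}, $I\ax$ is a finite intersection of naturally closed primary ideals. Each of these expands to the unit ideal or to a naturally closed primary ideal, which is axes closed by Corollary~\ref{cor:unmixed}.
\end{proof}

The next lemma is proved in \cite[Theorem 5.12]{EH} for regular maps of excellent rings.

\begin{lemma}\label{lem:flat}
If $R\to S$ is flat with geometrically reduced fibers, then $(IS)\ncl=I\ncl S$ for every ideal $I$ of $R$.
\end{lemma}

\begin{proof}
We must show that if $u\in S$ and $u^n\in I^{n+1}S$, then $u\in I_{>1}S$. By Lemma~\ref{lem:val}, $I_{>1}$ is the intersection of the ideals $\fa_V=\n IV\cap R$, taken over the $V\in\cV(I,I)$ with $IV\neq V$. Finite intersections commute with flat base change, so it suffices to show that $u\in\fa_VS$ for each such $V$.

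If $V$ is degenerate, then $\fa_V$ is a minimal prime $\p\supseteq I$. The ring $S/\p S$ embeds in $\kappa(\p)\otimes_RS$, so it is reduced, and $u\in\p S$.

Otherwise let $\n=\pi V$, $IV=\pi^hV$ and $T=V\otimes_RS$, where $h\geq1$. By flatness, $\fa_VS$ is the contraction of $\pi^{h+1}T$, and $\pi$ is a nonzerodivisor on $T$. The ring $T/\pi T$ is obtained from a fiber by a field extension, so it is reduced. If $u\notin\pi^{h+1}T$, write $u=\pi^ay$ in $T$ with $a\leq h$ and $y\notin\pi T$. Then $\pi^{an}y^n\in\pi^{h(n+1)}T$, which forces $y^n\in\pi T$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:flat}
For a flat map $R\to S$ of Noetherian rings, the following are equivalent.
\begin{enumerate}
\item The fibers are geometrically reduced.
\item For every module-finite $R$-algebra $R'$ and every ideal $I$ of $R'$, we have $(IS')\ax=I\ax S'$, where $S'=R'\otimes_RS$.
\end{enumerate}
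In particular, axes closure commutes with smooth base change, with Henselization, and with completion of excellent local rings.
\end{thm}

\begin{proof}
Assume (1). This condition passes to $R'\to S'$, so we may take $R'=R$. As in Theorem~\ref{thm:loc}, it suffices to show that $QS$ is axes closed when $Q$ is naturally closed and $P$-primary. By Lemma~\ref{lem:flat}, $QS$ is naturally closed. By flatness, $\Ass(S/QS)=\Ass(S/PS)$ \cite[Theorem 23.2]{Ma}, and $S/PS$ is reduced. So $QS$ has no embedded primes, and Corollary~\ref{cor:unmixed} applies.

Assume (2). Let $L$ be a finite extension of $\kappa(P)$, and choose a domain $R'$, module-finite over $R/P$, with fraction field $L$. The zero ideal of $R'$ is axes closed. Hence so is the zero ideal of $S'$, and $S'$ is reduced. Its localization $L\otimes_RS$ is then reduced as well.
\end{proof}

\section{Submodules}\label{sec:modules}

Let $M$ be a submodule of $F=R^m$. An element $u\in F$ is in $M\ax$ if its image in $A^m$ lies in $MA$ for every map from $R$ to a test ring $A$. Submodules of an arbitrary finitely generated module reduce to this case by mapping a free module onto it.

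Regard $F$ as the module of linear forms in $S=R[y_1,\dotsc,y_m]$, and form the powers $M^n$ inside $S$. Define
\[
\spi MJ=F\cap\spi{(MS)}{JS},\qquad M\ncl=M+\spi M\fa,\quad\text{where }\fa=M:_RF.
\]
For $m=1$ these agree with the definitions for ideals, as one sees by setting $y_1=1$.

\begin{thm}\label{thm:module}
For $u\in F$ the following are equivalent.
\begin{enumerate}
\item $u\in M\ax$.
\item $u\in(MS)\ax$.
\item For each prime $P$ of $R$ there is $w\notin P$ with $wu\in M+\spi MP$.
\end{enumerate}
\end{thm}

\begin{proof}
A map $S\to A$ consists of a map $R\to A$ and a linear functional on $A^m$. So (1) implies (2).

Assume (2), and apply Theorem~\ref{thm:local} at the prime $Q=PS+(y_1,\dotsc,y_m)$. We get $wu=g+e$ with $w\in S-Q$, $g\in MS$, and an equation
\[
e^{nl}+\sum_{j=1}^lb_je^{n(l-j)}=0,\qquad b_j\in Q^jM^{nj}S .
\]
The element $e$ has no constant term. The element $b_j$ has no terms of degree less than $nj$, and its component of degree $nj$ is in $P^jM^{nj}$. Taking the component of degree $nl$ of the equation, we see that the linear part $e_1$ of $e$ is in $\spi MP$. The linear part of $wu=g+e$ now gives $w_0u\in M+\spi MP$, where $w_0\notin P$ is the constant term of $w$. This proves (3).

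Assume (3). Let $R\to A$ be a map to a test ring, with $P=\m_A\cap R$. To show that $u\in MA$ we may assume that $u\in\spi MP$. Let $(W,\n)$ be a branch of $A$. Each linear functional $\lambda$ on $W^m$ defines a valuation $S\to W$, so $\lambda(u)\in\n\lambda(MW)$ by Lemma~\ref{lem:val}. Choose a basis of $W^m$ such that $MW$ is spanned by multiples of the basis vectors, and let $\lambda$ run over the coordinates. We get $u\in\n MW$. This holds for all branches, so $u\in\m_AMA$.
\end{proof}

\begin{cor}\label{cor:module}
Let $R$ be Noetherian and $M\inc F=R^m$.
\begin{enumerate}
\item[(a)] The formation of $M\ax$ commutes with localization.
\item[(b)] $M=M\ax$ if and only if $M$ contains every $u\in F$ such that $u^n\in(M:_Ru)M^n$ for some $n\geq1$.
\item[(c)] $M\ncl\inc M\ax$, with equality if $F/M$ has finite length. If $F/M$ has no embedded primes, then $M=M\ncl$ if and only if $M=M\ax$.
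\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from $M\ax=F\cap(MS)\ax$ and Theorem~\ref{thm:loc}.

For (b), an element $u$ as described is in $(MS)\ax$ by Lemma~\ref{lem:spread}. Conversely, if $M\neq M\ax$, choose $f\in M\ax$ with $P=M:_Rf$ prime. Condition (3) gives $u\in\spi MP$ with $M:_Ru=P$. Lemma~\ref{lem:nobar}, applied in $S$, gives $u^n\in PM^nS$, and hence $u^n\in PM^n$.

For (c), the elements of $\spi M\fa$ satisfy (3): take $w=1$ if $P\supseteq\fa$, and $w\in\fa-P$ otherwise. By (3) and \eqref{eq:min}, the modules $M\ncl$ and $M\ax$ agree after localization at each minimal prime of $\fa$. The assertions follow as in Corollary~\ref{cor:unmixed}.
\end{proof}

\section{Consequences for continuous closure}\label{sec:cont}

In this section $R$ is a reduced affine $\C$-algebra and $X$ is its algebraic set, with the Euclidean topology. We use the inclusions $I\ncl\inc I\ct\inc I\ax$ of \cite{Br,EH}. We also use the elementary fact that if $g$ is integral over $(a_1,\dotsc,a_s)$, then on each compact subset of $X$ we have $|g|\leq C\|(a_1,\dotsc,a_s)\|$ for some constant $C$.

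Theorem~\ref{thm:main} gives the exact range of validity of \cite[Corollary 7.14]{EH}.

\begin{cor}
We have $I\ct=I\ax$ if and only if $I\ct$ is a finite intersection of continuously closed primary ideals.
\end{cor}

\begin{proof}
The equality says that $I\ct$ is axes closed, and for primary ideals the three notions of closedness agree.
\end{proof}

The theorem of Epstein and Hochster also holds for systems of linear equations. For $M\inc F=R^m$, let $M\ct$ consist of the elements of $F$ that are continuous linear combinations of generators of $M$.

\begin{thm}
We have $M\ncl\inc M\ct\inc M\ax$. Hence, if $F/M$ has no embedded primes, the conditions $M=M\ncl$, $M=M\ct$ and $M=M\ax$ are equivalent. If $F/M$ has finite length, the three closures are equal.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:module}, $M\ct\inc F\cap(MS)\ct\inc F\cap(MS)\ax=M\ax$.

Now let $u\in\spi M\fa$. Let $\Phi$ be a matrix whose columns generate $M$, and let $\mathbf a$ be a tuple of generators of $\fa$. There is an $n$ such that, for $x$ in a given compact set,
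\[
|y\,u(x)|^n\leq C\,\|\mathbf a(x)\|\,\|y\,\Phi(x)\|^n
\]
for all row vectors $y$ of norm $1$, and hence for all $y$. Thus $u$ vanishes on the zero set $Z$ of $\fa$. Off $Z$ the matrix $\Phi$ is surjective, and $g=\Phi^*(\Phi\Phi^*)^{-1}u$ is a continuous solution of $\Phi g=u$. For $y=u^*(\Phi\Phi^*)^{-1}$ we have $y\Phi=g^*$ and $yu=\|g\|^2$, so $\|g\|^n\leq C\|\mathbf a\|$. Therefore $g$ extends by $0$ to a continuous solution on $X$. The remaining statements follow from Corollary~\ref{cor:module}.
\end{proof}

Let $I=(f_1,\dotsc,f_r)$, and let $\bff=(f_1,\dotsc,f_r):X\to\C^r$. We say that $u=o(\|\bff\|^n)$ \emph{at $x$} if, for each $\varepsilon>0$, we have $|u|\leq\varepsilon\|\bff\|^n$ on some neighborhood of $x$, including $x$ itself. The condition in the next theorem is the pointwise test of \cite[\S1]{FK}.

\begin{thm}\label{thm:pointwise}
An element $f\in R$ is in $I\ax$ if and only if for each $x\in X$ there are $\lambda_i\in\C$ such that $f-\sum_i\lambda_if_i=o(\|\bff\|)$ at $x$.
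\end{thm}

\begin{proof}
Let $f\in I\ax$, and let $\m$ be the maximal ideal of $x$. By Theorem~\ref{thm:local}, $wf=\sum_ia_if_i+u$ with $w(x)\neq0$ and $u^k\in(\m I^k)^-$ for some $k$. Then $u=o(\|\bff\|)$ at $x$, and we may take $\lambda_i=a_i(x)/w(x)$.

For the converse, by \cite[Theorem 4.1(7)]{EH} it suffices to show that $f\in IA$ for each $\C$-algebra map from $R$ to a ring of convergent power series $A=\C\{z_1,\dotsc,z_m\}/(z_iz_j:i\neq j)$. Such a map defines $m$ analytic arcs through one point $x$. Let $u=f-\sum_i\lambda_if_i$, with the $\lambda_i$ chosen for $x$. The estimate along the $j$th arc gives $u\in z_jI\C\{z_j\}$. As in \eqref{eq:branch}, it follows that $u\in IA$.
\end{proof}

Let $E\inc X\times\C^r$ be the Euclidean closure of $\{(x,t\bff(x)):x\in X,\ t\in\C\}$. The latter set is constructible, so $E$ is also its Zariski closure, which is the algebraic set of the Rees algebra $R[It]$. Let $E_x\inc\C^r$ be the fiber over $x$. The following proof uses the selection method of \cite{FK}.

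\begin{thm}\label{thm:linear}
If every $E_x$ is a linear subspace of $\C^r$, then $(I^n)\ct=(I^n)\ax$ for all $n\geq1$.
\end{thm}

\begin{proof}
Let $f\in(I^n)\ax$. Give the space of forms of degree $n$ on $\C^r$ the supremum norm on the unit sphere. Let $H_x$ be the set of forms $h$ such that $f-h(\bff)=o(\|\bff\|^n)$ at $x$. This is an affine subspace, and it is nonempty by Theorem~\ref{thm:pointwise} applied to $I^n$. Every limit point of $\bff(y)/\|\bff(y)\|$ as $y\to x$ lies in $E_x$. Hence a form that agrees on $E_x$ with a member of $H_x$ is itself in $H_x$.

Let $h\in H_x$ and $\varepsilon>0$, and let $U$ be an open neighborhood of $x$ on which $|f-h(\bff)|\leq\varepsilon\|\bff\|^n$. Let $y\in U$ and $g\in H_y$. Each $\xi\in E_y$ is a limit of vectors $t_k\bff(y_k)$ with $y_k\to y$, so $|(g-h)(\xi)|\leq\varepsilon\|\xi\|^n$. If $\rho$ is the orthogonal projection onto $E_y$, then $h+(g-h)\circ\rho$ is in $H_y$ and is within $\varepsilon$ of $h$.

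Thus $x\mapsto H_x$ is lower semicontinuous. By Michael's theorem \cite[Theorem $3.2''$]{Mi}, a lower semicontinuous family of nonempty closed convex subsets of a Banach space, over a paracompact base, has a continuous selection $x\mapsto h_x$. We have $f(x)=h_x(\bff(x))$ for all $x$, and so $f\in(I^n)\ct$.
\end{proof}

\begin{cor}\label{cor:linear}
We have $(I^n)\ct=(I^n)\ax$ for all $n$ if $I$ is principal, or is of linear type (for example, generated by a regular sequence), or is a two-generated ideal of a normal domain.
\end{cor}

\begin{proof}
In the first case $E_x$ is a cone in $\C$. In the second, $R[It]$ is the symmetric algebra of $I$, and $E_x$ is defined by linear equations. In the third we may assume that $I\neq0$. Then $E_x$ is the cone over a fiber of the blowup of $I$, and by Zariski's connectedness theorem this fiber is a point or all of $\mathbb P^1$.
\end{proof}

\section{Negative examples}\label{sec:examples}

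\begin{example}\label{ex:sharp}
\emph{The bound in Theorem~\ref{thm:equations} is optimal for every $d$, even for a single element.} Let $K$ be a field and $R=K[y,z,x_1,\dotsc,x_d]$. Put $m=d+1$ and $e_j=y^jz^{m-j}$ for $1\leq j\leq d$, and let
\[
I=(y^m,z^m)+\sum_{j=1}^d(x_1,\dotsc,x_{j-1},x_j^2)\,e_j,\qquad f=\sum_{j=1}^dx_je_j .
\]
Then $\dim R/I=d$. Since $x_j\cdot x_je_j\in I$ and $(x_je_j)^m\in x_jI^m$, Lemma~\ref{lem:spread} shows that $f\in I\ax$.

Put $P_i=(y,z,x_1,\dotsc,x_i)$. We claim that if $1\leq i\leq d$, $J\inc P_{i-1}$ and $cf\in I+\spi IJ$, then $c\in P_i$. Set $x_1=\dots=x_{i-1}=0$. The $(y,z)$-adic order is then a valuation centered on $P_{i-1}$, so the elements of $\spi IJ$ have order greater than $m$. Comparing coefficients of $e_i$ gives $\bar cx_i\in x_i^2K[x_i,\dotsc,x_d]$, where $\bar c$ is the image of $c$ in $R/P_{i-1}$. This proves the claim.

By induction, any sequence $c_1,\dotsc,c_k$ that works for $f$ has $c_i\in P_i$ for $i\leq\min(k,d)$. Since $c_k=1$, we must have $k\geq d+1$.
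\end{example}

\begin{example}
\emph{The closures of a primary ideal need not agree.} Modifying \cite[Example 9.2]{EH}, let $R=\C[x,y,z]$ and
\[
I=(y^4,\ z^4,\ y^3z^2,\ x^2y^3z+y^2z^3).
\]
The ring $R/(y^4,z^4,y^3z^2)$ is free over $\C[x]$ on monomials in $y,z$. In it, the last generator of $I$ is killed by $y$ and $z$ and is part of a free basis. So $R/I$ is free over $\C[x]$, and $I$ is primary to $(y,z)$.

Since $(y,z)^5\inc I_{>1}$, the element $f=xy^3z$ satisfies $xf\in I\ncl$. Also $f^4\in xI^4$, so $f\in I\ax$ by Lemma~\ref{lem:spread}. Suppose that $f$ were a combination of the four generators with continuous coefficients $g_1,\dotsc,g_4$. Replace $(y,z)$ by $(ty,tz)$, divide by $t^4$, and let $t\to0$. Comparing coefficients of $y^3z$ gives $x=x^2g_4(x,0,0)$, which is impossible. So $I\ct\neq I\ax$, and hence $I\ncl\neq I\ax$.
\end{example}

An ideal $I$ is \emph{MN-closed} \cite[\S10]{EH} if $I:f$ is naturally closed for every $f\in R$. Epstein and Hochster show that for monomial ideals over $\C$ this is equivalent to being continuously closed.

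\begin{example}
\emph{An MN-closed ideal of $\C[x,y,z]$ need not be continuously closed.} Let $a=z$, $b=y^2-x^3$, $P=(a,b)$ and
\[
I=(a^2,\ b^2,\ abx).
\]
The prime $P$ is generated by a regular sequence, so $P$-adic order is a valuation and $I:ab=P+(x)=(x,y^2,z)$. In particular, $aby\notin I$.

If $f\in P^2$, then $I:f$ is $(x,y^2,z)$, $(x,y,z)$ or $R$, and each of these is integrally closed. If $f$ has $P$-adic order $e\leq1$, then $I:f\inc P^{2-e}$. So $(I:f)_{>1}\inc P^{3-e}\inc I:f$, because $P^3\inc I$. Thus $I$ is MN-closed.

On the cuspidal curve defined by $P$, the function $y/x$ extends continuously over the origin. By the Tietze theorem it extends to a continuous function $\tau$ on $\C^3$, and $\delta=y-\tau x$ vanishes on the curve. Off the curve,
\[
aby=\tau\cdot abx+\frac{\delta\,ab\,\bar a^2}{|a|^4+|b|^4}\,a^2+\frac{\delta\,ab\,\bar b^2}{|a|^4+|b|^4}\,b^2 .
\]
Both fractions are bounded in absolute value by $|\delta|$, so they extend continuously by $0$. Hence $aby\in I\ct$.
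\end{example}

\begin{example}\label{ex:powers}
\emph{Corollary~\ref{cor:powers} fails for general Noetherian domains.} Let $s_i,z_i$, for $i\geq1$, be indeterminates, and let $B=\mathbb F_2[s_i^2,z_i,s_iz_i:i\geq1]$. Let $D$ be the localization of $B$ at the complement of the union of the primes $(z_i,s_iz_i)B$. This is an instance of Hochster's construction \cite{Ho}: $D$ is a Noetherian domain with maximal ideals $\m_i=(z_i,s_iz_i)D$.

Put $D'=D[s_1,s_2,\dotsc]$. Squares of elements of $D'$ lie in $D$, and $s_i\m_i\inc D$. The field $L_i=D'/z_iD'$ is a quadratic extension of $K_i=D/\m_i$, generated by $s_i$. Let
\[
y=\sum_{i\geq1}s_ix^i,\qquad R=D[\![x]\!]+D[\![x]\!]\,y\ \inc\ D'[\![x]\!].
\]
Then $R$ is a Noetherian domain containing $f_n=z_1\cdots z_{n-1}\sum_{i\geq n}s_ix^i$. Let $\mathfrak M_n$ be the maximal ideal of $R$ consisting of the series with constant term in $\m_n$.

The map from $R$ to the test ring $K_n+xL_n[\![x]\!]$ shows that $f_n\notin(x^nR)\ax$. On the other hand, if $r\in\mathfrak M_n$, then $rf_n=cx^n+u$ with $c\in D$ and $u\in R\cap x^{n+1}D'[\![x]\!]$. Since $u^2\in x^{2n+2}R$, we have $u\in(x^nR)_{>1}$. Therefore $(x^nR)\ax:f_n=\mathfrak M_n$, and $\bigcup_n\Ass(R/(x^nR)\ax)$ is infinite.
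\end{example}

\section{Weakly normal test rings}\label{sec:weak}

Epstein and Hochster \cite[\S11]{EH} also define a closure $I\AX\supseteq I\ax$, by testing with maps to excellent one-dimensional weakly normal rings. We show that all of our results apply to it.

\begin{prop}
For every ideal $I$ of a Noetherian ring, $I\AX=I\ax$.
\end{prop}

\begin{proof}
Let $A$ be a test ring, the glueing of $W_1,\dotsc,W_m$ over $k$. Let $A^*$ be the glueing of $k[\![z]\!],W_1,\dotsc,W_m$ over $k$. We claim that $A^*$ is weakly normal.

Let $w$ be in the weak normalization of $A^*$, and let $\alpha_0\in k$ and $\alpha_j\in E_j$ be its residues on the branches. The Jacobson radical of the normalization lies in $A^*$, so the definition of weak normalization gives $w^q\in A^*$ for some power $q$ of the characteristic exponent of $k$. Thus $\alpha_j^q=\alpha_0^q$, and so $\alpha_j=\alpha_0$ for all $j$. Hence $w\in A^*$, as claimed.

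The homomorphism $A\to A^*$ given by $a\mapsto(a\bmod\m_A,\,a)$ is split by projection. So for any map $R\to A$, if $f\in I\AX$ then $f\in IA^*$, and therefore $f\in IA$.
\end{proof}

This corrects the final example of \cite[\S11]{EH} in the version cited, which asserts that the two closures can differ. The formula $(xR)\AX=xR^{\mathrm{wn}}\cap R$ used there does not take into account test maps under which $x$ becomes a zerodivisor.

\begin{thebibliography}{Kol}

\bibitem[Ar]{Ar} M.~Aryapoor, \emph{A new notion of semiprime submodules}, arXiv:2412.08153.

\bibitem[Br]{Br} H.~Brenner, \emph{Continuous solutions to algebraic forcing equations}, arXiv:math/0608611.

\bibitem[BS]{BS} H.~Brenner and J.~Steinbuch, \emph{Tight closure and continuous closure}, arXiv:1712.00337.

\bibitem[Ci]{Ci} J.~Cimpri\v c, \emph{Prime and semiprime submodules of $R^n$ and a related Nullstellensatz for $M_n(R)$}, arXiv:2102.04786.

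\bibitem[Ep]{Ep} N.~Epstein, \emph{Reductions and special parts of closures}, J. Algebra \textbf{323} (2010), 2209--2225.

\bibitem[EH]{EH} N.~Epstein and M.~Hochster, \emph{Continuous closure, axes closure, and natural closure}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3315--3362; arXiv:1106.3462.

\bibitem[FK]{FK} C.~Fefferman and J.~Koll\'ar, \emph{Continuous linear combinations of polynomials}, arXiv:1103.0964.

\bibitem[Ho]{Ho} M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[HS]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol.~336, Cambridge Univ. Press, 2006.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Continuous closure of sheaves}, Michigan Math. J. \textbf{61} (2012), 475--491.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

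\bibitem[Mi]{Mi} E.~Michael, \emph{Continuous selections. I}, Ann. of Math. (2) \textbf{63} (1956), 361--382.

\bibitem[Na]{Na} M.~Nagata, \emph{Local rings}, Interscience, 1962.

\end{thebibliography}
\end{document}
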